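\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{The conjugate uniformization via Cartier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Howe--Morrow--Wear that computes the kernel and image of the conjugate uniformization of a $p$-divisible group or $p$-adic formal semi-abelian scheme, for every prime $p$ and every perfect residue field. The point attached to a crystalline class is read off from a Frobenius-fixed period by Cartier duality. Neither the classification of $p$-divisible groups by crystalline lattices nor the theory of rigidified extensions is needed.
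\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main statement, and earlier work}

Fix a prime $p$ and a complete discretely valued field $K\supseteq\Q_p$ whose residue field $\kappa$ is perfect. Put $\Gamma=\Gal(\overline K/K)$, and denote by $C$ the completion of $\overline K$, by $\overline\kappa$ its residue field, and by $K^\ur$ the fixed field of inertia. Throughout, $G/\cO_K$ is either a $p$-divisible group or a $p$-adic formal semi-abelian scheme, and
\[
H=G[p^\infty],\qquad T=T_pG(\overline K),\qquad V=T[1/p],\qquad L=\Lie G\otimes_{\cO_K}C(1).
\]
A point with values in $R=\cO_K$ or $\cO_C$ is a compatible system of points with values in the rings $R/p^k$. Thus $H(R)$ consists of the elements of $G(R)$ that become $p$-power torsion modulo each $p^k$.

By \cite[\S4, Corollary 2 to Theorem 3]{tate}, there is a functorial $\Gamma$-equivariant decomposition
\begin{equation}\label{eq.HT}
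V\otimes_{\Q_p}C=L\oplus(\omega_{H^\vee}\otimes_{\cO_K}C),
\end{equation}
where $H^\vee$ is the Cartier dual. Projection to the first summand gives a map $s_G\colon T\to L$. When $T_pG(K^\ur)=0$ this map is injective (Lemma~\ref{lem.connected}), and we use it to regard $T$ as a subgroup of $L$. Extending work of Iovita--Morrow--Zaharescu \cite{imz}, Howe--Morrow--Wear \cite{hmw} define a homomorphism
\[
\overline I\colon G(\cO_K)\to L/T,
\]
which we recall in \S\ref{ss.construction}. A $\Gamma$-fixed element $y\in L/T$ determines an extension
\[
T_y=\{(l,a)\in L\times\Z_p : l+T=ay\}
\]
of $\Z_p$ by $T$, and we put $V_y=T_y[1/p]$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{hmw}}]\label{thm.main}
Assume $T_pG(K^\ur)=0$.
\begin{enumerate}
\item A point $x\in G(\cO_K)$ satisfies $\overline I(x)=0$ if and only if it has a compatible system of $p$-power roots in $G(\cO_K)$.
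\item An element $y\in L/T$ lies in $\overline I(H(\cO_K))$ if and only if
\begin{enumerate}
\item $\Gamma$ fixes $y$,
\item $V_y$ is crystalline, and
\item the largest unramified quotient of $V_y$ is an extension of $\Q_p$ by $V_pG(\overline\kappa)$ that splits $\Gal(\overline\kappa/\kappa)$-equivariantly.
\end{enumerate}
\end{enumerate}
\end{theorem}

The main difficulty is to produce a point from an element $y$ satisfying (a)--(c). In \cite{hmw} one first realizes $T_y$ as the Tate module of a new $p$-divisible group, using the classification of $p$-divisible groups over $\cO_K$ by crystalline lattices \cite{breuil,kisin,sw}. Tate's full faithfulness theorem makes this group an extension of $\Q_p/\Z_p$ by $H$. The extension is then split up to isogeny over $\kappa$, the splitting is lifted to universal covers, and the point is obtained from a classification of rigidified extensions. The kernel is computed from the same theory over $\widehat{K^\ur}$, followed by descent. More recently, Nguyen-Dang--Shen--Zhao \cite{nsz} have extended the uniformization to dualizable $p$-divisible rigid analytic groups and abeloid varieties. They build on Fargues' classification of $p$-divisible rigid analytic groups, and their description of the image in \cite[Theorem 1.4]{nsz} is again by rigidified extensions.

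Our proof takes none of these steps. Once $\overline I$ has been defined, it consists of linear algebra with Galois modules over the given field $K$. Its inputs are classical results of Tate and Fontaine, all stated in \S\ref{s.prelim}.

\begin{remark}
The argument owes its ideas to the following sources.
\begin{enumerate}
\item Lemma~\ref{lem.rigid} expresses the relation between $\overline I$ and the Kummer map. This point of view goes back to \cite{imz}, which treats abelian varieties with good reduction over finite unramified extensions of $\Q_p$, drawing on Bloch--Kato \cite{bk}. It also appears in \cite[\S3.6]{mohajer} and \cite[\S5]{nsz}.
\item The use of Cartier duality to map $p$-power roots of a point into a period ring comes from \cite[Example 3.10.1]{bk}, where it identifies the exponential of a formal group. In the language of \cite{bk}, Proposition~\ref{prop.points} says that the Kummer image of $H(\cO_K)$ is $H^1_e(K,T)$, and Proposition~\ref{prop.frobenius} is a variant of the computation of $H^1_f/H^1_e$ in \cite[\S3.8]{bk}.
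\end{enumerate}
We invoke no result of these papers. Our contribution is to show that these ideas, together with Tate's description of $H(\cO_K)$, give the whole theorem directly, including the case of a non-trivial \'etale part and an infinite residue field.
\end{remark}

\subsection{The map $\overline I$ and the idea of the proof}\label{ss.construction}
For $x\in G(\cO_K)$, let
\[
P_x=\{(x_n)_{n\geq0} : x_n\in G(\cO_C),\ x_0=x,\ px_{n+1}=x_n\}.
\]
Since multiplication by $p$ on $G$ is finite and faithfully flat, $P_x$ is non-empty and $T$ acts simply transitively on it. Following \cite{hmw}, form the sheaf $G_x=(G\times\Z[1/p])/\Z\cdot(x,1)$. Its $p$-power torsion is a $p$-divisible group over $\cO_K$ that is an extension of $\Q_p/\Z_p$ by $H$, and so has Lie algebra $\Lie G$. By definition, $\overline I(x)$ is the class modulo $T$ of $s_{G_x}(v)$, for any $v\in T_pG_x$ above $1\in\Z_p$.

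The class of $(g,p^{-n})$ in $G_x$ is killed by $p^n$ exactly when $p^ng=x$. Hence the fiber of $T_pG_x$ above $1$ is $P_x$, and $s_{G_x}$ restricts to a map
\begin{equation}\label{eq.I}
I\colon P_x\to L\quad\text{with image the coset }\overline I(x).
\end{equation}
By functoriality of \eqref{eq.HT}, $I$ commutes with $\Gamma$ and with translation by $T$. We use nothing else about the construction.

Now suppose $y$ satisfies (a)--(c). Conditions (b) and (c) turn out to say exactly that $1$ lifts to a Frobenius-fixed vector $e\in D_\crys(V_y)$. If $w\in T_y$ is also a lift of $1$, then $w-e$ lies in $V\otimes B_\crys^{\varphi=1}$ and is $\Gamma$-invariant modulo $T$. The Hodge--Tate weights of $V$ force it to have at most a simple pole, so it exponentiates to an equivariant homomorphism $T_pH^\vee\to1+\mathfrak m_C$. By Cartier duality this is a point $x\in H(\cO_K)$, and $\overline I(x)=y$.

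\subsection{Outline}
Section~\ref{s.prelim} lists the inputs and draws two consequences. Section~\ref{s.torsors} characterizes the sets $P_x$, and Section~\ref{s.frobenius} interprets conditions (b) and (c). The theorem is deduced in Section~\ref{s.proof}.

\section{Preliminaries}\label{s.prelim}
In this section we state the results that we take from the literature. Representations of $\Gamma$ are continuous and finite-dimensional over $\Q_p$, and $\Q_p(1)$ has Hodge--Tate weight $1$. Unadorned tensor products are over $\Q_p$, and $\Hom$ means $\Z_p$-linear maps. Put
\[
T'=T_pH^\vee(\overline K),\qquad U=1+\mathfrak m_C,\qquad \widetilde U=\varprojlim_{u\mapsto u^p}U,
\]
so that $(u_n)\mapsto u_0$ identifies $\widetilde U/\Z_p(1)$ with $U$. Besides \eqref{eq.HT}, we use two facts from Tate's paper.

\begin{itemize}
\item[(T1)] $C(j)^\Gamma=0$ for $j\neq0$ \cite[Theorem 2]{tate}.
\item[(T2)] Cartier duality gives an equivariant homomorphism
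\[
\alpha\colon H(\cO_C)\to\Hom(T',U).
\]
On Tate modules it induces the usual isomorphism $T=\Hom(T',\Z_p(1))$, and it maps $H(\cO_K)$ bijectively onto $\Hom(T',U)^\Gamma$ \cite[\S4, Theorem 3]{tate}.
\end{itemize}

\begin{remark}
The bijectivity in (T2) is no deeper than the decomposition \eqref{eq.HT} needed to define $\overline I$, and Tate proves the two together. Indeed, $\alpha$ is bijective on torsion, and modulo torsion the logarithm identifies it with the inclusion $L(-1)\subseteq V\otimes C(-1)$. So $\alpha$ is injective with cokernel $\omega_{H^\vee}\otimes_{\cO_K}C(-1)$, and one takes invariants using (T1).
\end{remark}

Let $B_\crys\subset B_\dR$ be Fontaine's period rings, with Frobenius $\varphi$ on the first, and let $t$ be the usual uniformizer of $B_\dR^+$, so that $t^jB_\dR^+/t^{j+1}B_\dR^+=C(j)$. Put $B_e=B_\crys^{\varphi=1}$ and $K_0=W(\kappa)[1/p]$. For a representation $N$, the $K_0$-vector space $D(N)=(N\otimes B_\crys)^\Gamma$ has dimension at most $\dim N$, and $N$ is crystalline when equality holds. We use three facts from Fontaine's theory.

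\begin{itemize}
\item[(F1)] $B_e\cap B_\dR^+=\Q_p$. Moreover, $u\mapsto\log[u]$ is an equivariant $\Q_p$-linear isomorphism $\widetilde U\xrightarrow{\sim}tB_e\cap B_\dR^+$ taking $\Z_p(1)$ to $\Z_pt$. See \cite[Th\'eor\`eme 5.3.7]{fontaine-periodes} and \cite[\S1]{cf}.
\item[(F2)] Crystalline representations are stable under subquotients, and $D$ is exact on them. If $N$ is crystalline, then it is Hodge--Tate, $\varphi$ is bijective on $D(N)$, and $-v_p(\det\varphi)$ is the sum of the weights of $N$. Unramified representations are crystalline with all weights zero. See \cite[\S5]{fontaine-semistable}.
\item[(F3)] For a $p$-divisible group $X/\cO_K$, the representation $V_pX$ is crystalline, and $D(V_pX)$ is dual to the contravariant Dieudonn\'e isocrystal of $X_\kappa$. In particular, if $X$ is connected, then $\varphi^{-n}\to0$ on $D(V_pX)$ as $n\to\infty$. See \cite[Th\'eor\`eme 6.2]{fontaine-BT}.
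\end{itemize}

\begin{lemma}\label{lem.poles}
If $N$ is a Hodge--Tate representation with all weights $\leq0$, then $(N\otimes (B_\dR/B_\dR^+))^\Gamma=0$.
\end{lemma}

\begin{proof}
An invariant with a pole of exact order $j\geq1$ has a non-zero leading term in $(N\otimes C(-j))^\Gamma$. This space vanishes by (T1).
\end{proof}

The connected--\'etale sequence of $H$ gives an exact sequence
\[
0\to V^\circ\to V\to V^\et\to0,
\]
in which $V^\et=V_pG(\overline\kappa)$ is unramified. Part (3) of the next lemma is known from \cite{imz} and \cite[\S1]{hmw}; we include a proof.

\begin{lemma}\label{lem.connected}
\leavevmode
\begin{enumerate}
\item The map $\varphi-1$ is bijective on $D(V^\circ)$.
\item A subquotient of $V^\circ$ with all weights zero is itself zero.
\item If $T_pG(K^\ur)=0$, then $s_G$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (F3) the series $\sum_{n\geq1}\varphi^{-n}$ converges, and it is an inverse.

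(2) If $N$ is a non-zero subquotient, then $\varphi^{-n}\to0$ on the non-zero subquotient $D(N)$ of $D(V^\circ)$. Hence $v_p(\det\varphi)<0$ on $D(N)$, and the weights of $N$ have positive sum by (F2).

(3) Let $N$ be the kernel of $V\to L$. Then $N\otimes C$ lies in the second summand of \eqref{eq.HT}, so all weights of $N$ are zero. By (2), $N\cap V^\circ=0$. Thus $N$ injects into $V^\et$ and is unramified, so $N\cap T\subseteq T_pG(K^\ur)=0$.
\end{proof}

From now on we assume $T_pG(K^\ur)=0$.

\section{The torsor of roots of a point}\label{s.torsors}
In this section we show that $\overline I(x)$ records precisely the isomorphism class of $P_x$, and we determine the classes that arise from $H(\cO_K)$.

\begin{definition}
A \textsf{torsor} is a non-empty $\Gamma$-set $P$ with a simply transitive action of $T$ such that $\sigma(w+v)=\sigma w+\sigma v$ for $\sigma\in\Gamma$, $w\in P$, $v\in T$. If $M$ is a $\Gamma$-module containing $T$, an \textsf{embedding} of $P$ in $M$ is a map $P\to M$ that commutes with $\Gamma$ and with translation by $T$.
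\end{definition}

An element of $(M/T)^\Gamma$, viewed as a coset in $M$, is a torsor, and an embedding of $P$ in $M$ is the same as an isomorphism of $P$ with such a coset. For example, \eqref{eq.I} says that $\overline I(x)$ is fixed by $\Gamma$ and is isomorphic to $P_x$.

\begin{lemma}\label{lem.rigid}
For $x\in G(\cO_K)$ and $y\in(L/T)^\Gamma$, we have $\overline I(x)=y$ if and only if the torsors $P_x$ and $y$ are isomorphic.
\end{lemma}

\begin{proof}
If $\overline I(x)=y$, then $I$ is an isomorphism. Conversely, let $j\colon P_x\to y\subseteq L$ be an isomorphism. The map $j-I\colon P_x\to L$ is constant and equivariant, so its value lies in $L^\Gamma$, which is zero by (T1). Hence $j=I$ and $y=\overline I(x)$.
\end{proof}

\begin{proposition}\label{prop.points}
A torsor embeds in $V\otimes B_e$ if and only if it is isomorphic to $P_x$ for some $x\in H(\cO_K)$.
\end{proposition}

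\begin{proof}
By (F1) we have inclusions $\Z_p(1)\subset\widetilde U\subset tB_e$. The first quotient is $U$, and the second injects into $B_\dR/B_\dR^+$. Applying the exact functor $\Hom(T',-)$ gives
\[
T\subseteq M:=\Hom(T',\widetilde U)\subseteq V\otimes B_e,
\]
where $M/T=\Hom(T',U)$ and $(V\otimes B_e)/M$ injects into $V(-1)\otimes(B_\dR/B_\dR^+)$. The weights of $V(-1)$ lie in $\{-1,0\}$, so the last module has no non-zero invariants by Lemma~\ref{lem.poles}. With (T2), this gives
\[
\bigl((V\otimes B_e)/T\bigr)^\Gamma=\Hom(T',U)^\Gamma=\alpha(H(\cO_K)).
\]
It remains to see that, for $x\in H(\cO_K)$, the coset $\alpha(x)$ is isomorphic to $P_x$. If $(x_n)\in P_x$, then each $x_n$ is $p$-power torsion modulo every $p^k$, because $x$ is. So $x_n\in H(\cO_C)$, and we can define
\[
P_x\to\varprojlim_p\Hom(T',U)=M,\qquad (x_n)_n\mapsto(\alpha(x_n))_n.
\]
By (T2) this is an embedding, and its image is the coset $\alpha(x_0)=\alpha(x)$.
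\end{proof}

\section{Frobenius-fixed lifts}\label{s.frobenius}
In this section we combine (b) and (c) into one condition.

\begin{proposition}\label{prop.frobenius}
For an exact sequence of representations
\[
0\to V\to E\to\Q_p\to0,
\]
the following are equivalent.
\begin{itemize}
\item[(i)] Some $e\in D(E)^{\varphi=1}=(E\otimes B_e)^\Gamma$ maps to $1\in D(\Q_p)=K_0$.
\item[(ii)] $E$ is crystalline, and its largest unramified quotient $E_\ur$ is a split extension of $\Q_p$ by $V^\et$.
\end{itemize}
\end{proposition}

\begin{proof}
If (i) holds, then $D(E)\to K_0$ is surjective with kernel $D(V)$. Since $V$ is crystalline, $\dim D(E)=\dim V+1$, and $E$ is crystalline too. We may therefore assume that $E$ is crystalline. Put $N=E/V^\circ$. We show that each of (i) and (ii) is equivalent to the splitting of
\begin{equation}\label{eq.N}
0\to V^\et\to N\to\Q_p\to0.
\end{equation}

Apply the snake lemma to $\varphi-1$ acting on the exact sequence
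\[
0\to D(V^\circ)\to D(E)\to D(N)\to0.
\]
By Lemma~\ref{lem.connected}(1), we get $D(E)^{\varphi=1}\cong D(N)^{\varphi=1}$. Now $N$ is crystalline with all weights zero, and $B_e/\Q_p$ injects into $B_\dR/B_\dR^+$ by (F1). So Lemma~\ref{lem.poles} gives the equality in
\[
D(E)^{\varphi=1}\cong(N\otimes B_e)^\Gamma=N^\Gamma.
\]
These identifications respect the maps to $\Q_p$. Thus (i) holds exactly when $1$ lifts to $N^\Gamma$, that is, when \eqref{eq.N} splits.

By Lemma~\ref{lem.connected}(2), $V^\circ$ maps to zero in $E_\ur$, so $E_\ur$ is a quotient of $N$. If \eqref{eq.N} splits, then $N$ is unramified, so $E_\ur=N$ and (ii) holds. If (ii) holds, comparing dimensions gives $N=E_\ur\cong V^\et\oplus\Q_p$. Then $N^\Gamma$ is larger than $(V^\et)^\Gamma$, so \eqref{eq.N} splits.
\end{proof}

\section{Proof of the theorem}\label{s.proof}

\subsection{The kernel}
By Lemma~\ref{lem.rigid}, $\overline I(x)=0$ if and only if $P_x$ is isomorphic to the torsor $T$, that is, if and only if $P_x$ has a $\Gamma$-fixed element. Since $\cO_C^\Gamma=\cO_K$, such an element is the same as a compatible system of $p$-power roots of $x$ in $G(\cO_K)$. This proves Theorem~\ref{thm.main}(1).

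\subsection{The image}
Every value of $\overline I$ satisfies (a) by \eqref{eq.I}, so fix $y\in(L/T)^\Gamma$. By Lemma~\ref{lem.rigid} and Proposition~\ref{prop.points},
\[
y\in\overline I(H(\cO_K))\iff\text{the torsor $y$ embeds in }V\otimes B_e.
\]
The action of $\Gamma$ on $V_y$ is continuous, since $V_y$ is a finite-dimensional subspace of $L\times\Q_p$. So by Proposition~\ref{prop.frobenius},
\[
\text{(b) and (c) hold}\iff\text{$1$ lifts to some }e\in(V_y\otimes B_e)^\Gamma.
\]
To compare the right-hand sides, identify the torsor $y$ with the fiber of $T_y$ above $1$, and $V\otimes B_e$ with the kernel of $V_y\otimes B_e\to B_e$. Given $e$, the map $w\mapsto w-e$ is an embedding of $y$ in $V\otimes B_e$. Conversely, given an embedding $j$, the element $e=w-j(w)$ lifts $1$ and does not depend on $w\in y$. It is therefore invariant: $\sigma e=\sigma w-j(\sigma w)=e$ for all $\sigma\in\Gamma$. This proves Theorem~\ref{thm.main}(2). \qed

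\end{document}
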